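\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\GS}{\operatorname{GS}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\AF}{\operatorname{AF}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Ground states and KMS states on UHF algebras]{Prescribing ground states
and KMS states on a UHF algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Thomsen's theorem that the ground
states, the ceiling states and the KMS states of a generalized gauge action on
a UHF algebra can be prescribed independently. The flow is written down one
level at a time by a single formula. The proof realizes the KMS simplexes up to
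affine homeomorphism, which is more than the original theorem asserts.
\end{abstract}

\section{Introduction and statement of the result}

Consider a flow $\alpha$, that is, a continuous one-parameter automorphism
group, on a unital $C^*$-algebra $A$, and let $\delta$ be its generator. Three
kinds of equilibrium states are attached to $\alpha$ inside the state space
$S(A)$, \cite{BR}. For $\beta\in\mathbb R$ the set $\KMS_\beta(\alpha)$
consists of the states $\omega$ with
\begin{equation}\label{kms}
\omega(ab)=\omega(b\,\alpha_{i\beta}(a))
\end{equation}
for all analytic $a,b$. The set $\GS(\alpha)$ of ground states consists of those
with
\begin{equation}\label{gs}
-i\,\omega(a^*\delta(a))\geq 0
\end{equation}
for all $a$ in the domain of $\delta$, and the set $\CS(\alpha)$ of ceiling
states is the set of ground states for the reversed flow $t\mapsto\alpha_{-t}$.

For an approximately inner flow on a UHF algebra none of these sets is empty,
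by a theorem of Powers and Sakai, \cite{PS}. Thomsen investigated how large they
can be for generalized gauge actions, the flows defined by a real function on
the arrows of a Bratteli diagram. He treated the KMS states in \cite{Th2}, and
he proved in \cite{Th3} that the ground and ceiling states are not constrained
by them. The purpose of this note is to give a simpler proof of the latter
result, in the following form. Throughout, AF algebras are unital and separable
and may be finite dimensional, UHF algebras are infinite dimensional, and
$\simeq$ between compact convex sets means affine homeomorphism.

\begin{thm}\label{main}
Suppose given a UHF algebra $U$, two AF algebras $A_+$ and $A_-$, and a
generalized gauge action $\gamma$ on some AF algebra. Then $U$ carries a
generalized gauge action $\alpha$ for which
\begin{itemize}
\item $\KMS_\beta(\alpha)\simeq\KMS_\beta(\gamma)$ whenever $\beta\neq0$,
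\item $\GS(\alpha)\simeq S(A_+)$, and
\item $\CS(\alpha)\simeq S(A_-)$.
\end{itemize}
\end{thm}

This contains Theorem 1.1 of \cite{Th3}, where the first item is obtained with
a \emph{strong affine isomorphism}: an affine bijection which restricts to a
homeomorphism between the extreme boundaries. That relation is strictly weaker
than affine homeomorphism; see Section 4.1 in \cite{Th2}. Whole bundles of KMS
simplexes have since been realized on simple AF algebras by means of
classification theory, \cite{ET}, and so have the zero temperature limits of KMS
states, \cite{Th4}. Those theorems concern general flows and do not prescribe
the set of all ground states.

The proof in \cite{Th3} starts from the realization theorem for KMS cones,
Theorem 5.5 in \cite{Th2}. It builds one flow with the right ground and ceiling
states and another with the right KMS states, analyses their tensor product, and
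uses Choquet theory to pass from cones to simplexes. None of these steps is
needed here. We put the diagrams of $\gamma$, $A_+$ and $A_-$ on the same
vertices and superimpose them by the formula \eqref{formula}. The three
requirements do not interfere because
\begin{equation}\label{key}
2\cosh\beta>\max\{2,e^{|\beta|}\}\qquad(\beta\neq0).
\end{equation}
The arrows that determine the KMS states get total weight of order
$(2\cosh\beta)^n$. Those that turn the algebra into $U$ have weight $O(2^n)$, and
those that determine the ground and ceiling states have weight $O(e^{n|\beta|})$.
An explicit correction factor, \eqref{G}, keeps track of the normalization and
is responsible for the stronger conclusion.

Several of the ideas are Thomsen's. Reaching a UHF algebra by adding arrows, and
controlling the KMS states by an approximate intertwining of projective limits,
is the strategy of \cite{Th2}. Inserting the diagrams of $A_\pm$ as the arrows
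of extreme potential, and hiding extreme arrows among many ordinary ones, come
from Lemmas 3.6 and 3.7 in \cite{Th3}. Lemmas \ref{KMSlemma}, \ref{GSlemma} and
\ref{perturb} below are versions of known facts, and their sources are indicated
where they appear. We prove all three, so that no result from \cite{Th2} or
\cite{Th3} is used.

\section{Generalized gauge actions and their equilibrium states}

By a \emph{diagram} $\Br$ we mean a sequence of finite non-empty vertex sets
$V_0=\{v_0\},V_1,V_2,\dots$ together with, for each $j\geq1$, a finite set of
arrows from $V_{j-1}$ to $V_j$, the arrows of \emph{level} $j$. Every vertex
other than $v_0$ must receive an arrow. We allow sinks, i.e.\ vertices that emit
no arrows; a diagram without sinks is a \emph{Bratteli diagram}. Source and range
are denoted by $s$ and $r$, and $\mathcal P_j$ is the set of paths from $v_0$ to
$V_j$.

Let $\AF_j(\Br)$ be the finite dimensional $C^*$-algebra with matrix units
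$E_{\mu,\nu}$, where $\mu,\nu\in\mathcal P_j$ and $r(\mu)=r(\nu)$. It has one
simple summand for each vertex in $V_j$. The formula
$$
\iota_j(E_{\mu,\nu})=\sum_{s(a)=r(\mu)}E_{\mu a,\nu a}
$$
defines unital $*$-homomorphisms $\iota_j:\AF_{j-1}(\Br)\to\AF_j(\Br)$, which are
injective when there are no sinks. Their inductive limit is $\AF(\Br)$. Every AF
algebra is of this form for some Bratteli diagram, \cite{Br}.

A \emph{potential} is a real function $F$ on the arrows; it is extended to paths
by summation. Put $H_j=\sum_{\mu\in\mathcal P_j}F(\mu)E_{\mu,\mu}$. The maps
$\iota_j$ intertwine the flows $\Ad e^{itH_j}$, which therefore define a flow
$\alpha^F$ on $\AF(\Br)$. A \emph{generalized gauge action} is a flow conjugate
to $\alpha^F$ for a potential $F$ on a Bratteli diagram.

The reason for allowing sinks is the following observation.

\begin{lemma}\label{pad}
The sets $V_j$, $j\geq1$, can be enlarged to any larger finite sizes without
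changing $\AF(\Br)$ and $\alpha^F$, up to conjugacy.
\end{lemma}

\begin{proof}
Let each new vertex receive one arrow, of potential $0$, from an old vertex in
the preceding vertex set, and let it emit none. Each new connecting map factors
through the projection onto the old summands. These projections therefore give
an equivariant intertwining of the two inductive systems.
\end{proof}

A state on $\AF(\Br)$ is the same as a sequence of states $\omega_j$ on
$\AF_j(\Br)$ with $\omega_{j-1}=\omega_j\circ\iota_j$, and weak* convergence
means convergence of each $\omega_j$. The images of the algebras $\AF_j(\Br)$
form a dense $\alpha^F$-invariant $*$-algebra of analytic elements. It suffices
to test \eqref{kms} on such an algebra, by Section 5.3.1 in \cite{BR}. The same
holds for \eqref{gs}, since a dense invariant subspace of the domain of $\delta$
is a core, by Corollary 3.1.7 in \cite{BR}. Thus \emph{a state is a $\beta$-KMS
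state, or a ground state, exactly when every $\omega_j$ is one for
$\Ad e^{itH_j}$.}

To describe the KMS states, define for $v\in V_{j-1}$ and $w\in V_j$ the
following functions of $\beta$:
$$
W_j(v,w)=\sum_{s(a)=v,\ r(a)=w}e^{-\beta F(a)},\qquad
Z_j(w)=\sum_{\mu\in\mathcal P_j,\ r(\mu)=w}e^{-\beta F(\mu)} .
$$
Then $Z_0=1$ and $Z_j(w)=\sum_vZ_{j-1}(v)W_j(v,w)>0$. For a strictly positive
vector $Z$ and a non-negative matrix $W$ with no zero column, write
$$
[Z,W](v,w)=\frac{Z(v)W(v,w)}{\sum_uZ(u)W(u,w)} .
$$
This matrix is \emph{stochastic}, meaning that it is non-negative with column
sums $1$. It does not change when all the products $Z(v)W(v,w)$ are multiplied by
the same positive number. Let $\Delta_j$ be the simplex of probability vectors on
$V_j$. For stochastic matrices $T_j$ over $V_{j-1}\times V_j$ we consider the
compact convex set
$$
\varprojlim T_j=\Big\{(x_j)\in\prod_{j\geq0}\Delta_j:\
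x_{j-1}=T_jx_j\ \text{for all } j\geq1\Big\}.
$$
The next lemma is the normalized form of Proposition 3.4 in \cite{Th2}. It is
stated in Section 4 of \cite{Th3}; see \cite{V} for the general picture.

\begin{lemma}\label{KMSlemma}
Let $\beta\in\mathbb R$ and $T_j=[Z_{j-1},W_j]$. Then
$\KMS_\beta(\alpha^F)\simeq\varprojlim T_j$.
\end{lemma}

\begin{proof}
Let $\omega_j$ be a $\beta$-KMS state on $\AF_j(\Br)$. Applying \eqref{kms} to
the pairs $(E_{\mu,\mu},E_{\mu,\nu})$ and $(E_{\mu,\nu},E_{\nu,\mu})$ shows that
$\omega_j(E_{\mu,\nu})=0$ for $\mu\neq\nu$ and that
$e^{\beta F(\mu)}\omega_j(E_{\mu,\mu})$ depends only on $r(\mu)$. Hence
\begin{equation}\label{gibbs}
\omega_j(E_{\mu,\nu})=\delta_{\mu,\nu}\,
\frac{e^{-\beta F(\mu)}}{Z_j(r(\mu))}\,x_j(r(\mu))
\end{equation}
for a unique $x_j\in\Delta_j$. Conversely, for any $x_j\in\Delta_j$ this formula
defines a convex combination of the Gibbs states of the simple summands, and
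hence a $\beta$-KMS state. If $\mu,\nu\in\mathcal P_{j-1}$ end at $v$, then
$$
\omega_j(\iota_j(E_{\mu,\nu}))
=\delta_{\mu,\nu}\,e^{-\beta F(\mu)}\sum_{w}\frac{W_j(v,w)}{Z_j(w)}\,x_j(w)
=\delta_{\mu,\nu}\,\frac{e^{-\beta F(\mu)}}{Z_{j-1}(v)}\,(T_jx_j)(v).
$$
So $\omega_{j-1}=\omega_j\circ\iota_j$ if and only if $x_{j-1}=T_jx_j$.
\end{proof}

The ground states of $\alpha^F$ are described in general in \cite{Th1},
\cite{LLN} and Theorem 2.4 of \cite{Th3}. We need only an easy case, in which the
potential can be minimized one level at a time.

\begin{lemma}\label{GSlemma}
Let $\Br^+$ consist of all the vertices of $\Br$ and, in each level, the arrows
on which $F$ takes its least value in that level. Assume that $\Br^+$ is a
diagram, i.e.\ that every vertex other than $v_0$ receives one of these arrows.
Then $\GS(\alpha^F)\simeq S(\AF(\Br^+))$.
\end{lemma}

\begin{proof}
Let $m_j$ be the sum of the minima of $F$ over the levels $1,\dots,j$. For
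$\mu\in\mathcal P_j$ we have $F(\mu)\geq m_j$, with equality exactly when $\mu$
lies in $\Br^+$. Let $Q_j$ be the sum of the $E_{\mu,\mu}$ over the paths in
$\Br^+$ of length $j$. Then $L_j=H_j-m_j1$ is positive and $L_jQ_j=0$. For a state
$\omega_j$ on $\AF_j(\Br)$, condition \eqref{gs} reads
\begin{equation}\label{gsj}
\omega_j(a^*L_ja)-\omega_j(a^*aL_j)\geq0\qquad(a\in\AF_j(\Br)).
\end{equation}
We claim that this is equivalent to $\omega_j(Q_j)=1$. If $\omega_j(Q_j)=1$, then
$\omega_j=\omega_j(Q_j\cdot Q_j)$, so the second term vanishes and \eqref{gsj}
holds. Conversely, assume \eqref{gsj} and let $\nu\in\mathcal P_j$ be a path that
does not lie in $\Br^+$. By assumption some $\mu\in\mathcal P_j$ in $\Br^+$ has the
same range. With $a=E_{\mu,\nu}$ we get
$(F(\mu)-F(\nu))\,\omega_j(E_{\nu,\nu})\geq0$, so $\omega_j(E_{\nu,\nu})=0$. This
proves the claim.

The map $q_j(a)=Q_jaQ_j$ takes $\AF_j(\Br)$ onto the corner
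$Q_j\AF_j(\Br)Q_j=\AF_j(\Br^+)$. By the claim, the ground states on $\AF_j(\Br)$
are the states $\omega_j=\varphi_j\circ q_j$ with $\varphi_j\in S(\AF_j(\Br^+))$,
and $\varphi_j$ is the restriction of $\omega_j$. Let $\iota_j^+$ be the
connecting maps of $\Br^+$. A path $\mu a$ lies in $\Br^+$ if and only if both
$\mu$ and $a$ do, and hence $q_j\circ\iota_j=\iota_j^+\circ q_{j-1}$. As $q_{j-1}$
is onto, the relation $\omega_{j-1}=\omega_j\circ\iota_j$ is equivalent to
$\varphi_{j-1}=\varphi_j\circ\iota_j^+$. The lemma follows.
\end{proof}

\section{The construction}

We use the $l^1$-norm on vectors and the associated operator norm on matrices, so
that stochastic matrices are contractions. This choice is made in Section 4 of
\cite{Th3} for another purpose. It reduces the approximate intertwining of
Lemma 5.2 in \cite{Th2} and Lemma 3.3 in \cite{Th3} to the following.

\begin{lemma}\label{perturb}
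Let $T_j$ and $T_j'$ be stochastic matrices over $V_{j-1}\times V_j$ with
$\sum_j\|T_j-T'_j\|<\infty$. Then $\varprojlim T_j\simeq\varprojlim T'_j$.
\end{lemma}

\begin{proof}
Put $\epsilon_k=\|T_k-T_k'\|$. For $x\in\varprojlim T_j$ and $k\geq j$, set
$y_j^k=T'_{j+1}\cdots T'_kx_k$, with $y^j_j=x_j$. Then
$$
\|y_j^{k+1}-y_j^k\|
=\|T'_{j+1}\cdots T'_k(T'_{k+1}-T_{k+1})x_{k+1}\|\leq\epsilon_{k+1}.
$$
So $\Phi(x)_j=\lim_ky_j^k$ exists, uniformly in $x$. This defines a continuous
affine map $\Phi:\varprojlim T_j\to\varprojlim T'_j$ with
$\|\Phi(x)_j-x_j\|\leq\sum_{i>j}\epsilon_i$. Define $\Psi$ in the same way with
$T_j$ and $T_j'$ interchanged. Both $x$ and $z=\Psi\Phi(x)$ belong to
$\varprojlim T_j$, so
$$
\|x_j-z_j\|\leq\|x_k-z_k\|\leq2\sum_{i>k}\epsilon_i
$$
for all $k\geq j$. Hence $z=x$. By symmetry $\Phi\Psi$ is also the identity.
\end{proof}

An \emph{exponential sum} is a function
$\beta\mapsto e^{-\beta t_1}+\dots+e^{-\beta t_m}$ with $m\geq0$ and real
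\emph{exponents} $t_i$, repetitions allowed. Its value at $\beta=0$ is the number
$m$ of terms. The exponential sums are closed under addition and multiplication,
and they include the non-negative integers, $2\cosh\beta$, and the entries of
$W_j$ and $Z_j$. Conversely, any matrix of exponential sums over
$V_{j-1}\times V_j$ with no zero column is the matrix $W_j$ of a level of a
diagram with potential: draw one arrow of potential $t$ from $v$ to $w$ for each
term $e^{-\beta t}$ in the $(v,w)$ entry.

The next lemma supplies one level of the diagram we are after.

\begin{lemma}\label{level}
Let $G$ be a matrix of exponential sums and $N^+,N^-$ matrices of non-negative
integers, all over a finite non-empty set $X\times Y$. For every sufficiently
large integer $d$ there are a matrix $W^{(d)}$ of exponential sums, a number $R>0$
and an integer $n\geq0$, the last two also depending on $d$, such that:
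\begin{itemize}
\item[(a)] $W^{(d)}$ is the sum of $e^{\beta R}N^+$, $e^{-\beta R}N^-$ and a matrix
of exponential sums whose exponents all satisfy $|t|<R$;
\item[(b)] the number of terms in $W^{(d)}(v,w)$ is a positive integer $d(v)$
independent of $w$, and $\sum_{v\in X}d(v)=d$;
\item[(c)] $(2\cosh\beta)^{-n}\,W^{(d)}\to G$ as $d\to\infty$, uniformly for $\beta$
in compact subsets of $\mathbb R\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_0$ be the value of $G$ at $\beta=0$. Fix $K>0$ with $|t|<K$ for all exponents
$t$ in $G$, and an integer $c\geq1$ which bounds the entries of $G_0+N^++N^-$. Put
$b=c\cdot\#X$. Given $d\geq b$, define $n$ by
$$
2^nb\leq d<2^{n+1}b,
$$
and write $d=\sum_{v\in X}d(v)$ with integers $d(v)\geq2^nc$. The integers
$$
C(v,w)=d(v)-2^nG_0(v,w)-N^+(v,w)-N^-(v,w)
$$
then lie between $0$ and $2^{n+1}b$. Set $R=n+K$ and
\begin{equation}\label{formula}
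W^{(d)}=(2\cosh\beta)^n\,G+e^{\beta R}N^++e^{-\beta R}N^-+C .
\end{equation}
The exponents of $(2\cosh\beta)^n$ lie in $[-n,n]$ and those of $C$ are $0$, which
gives (a). Putting $\beta=0$ gives (b). Finally, each entry of
$(2\cosh\beta)^{-n}W^{(d)}-G$ lies between $0$ and
$$
c\,e^{|\beta|K}\left(\frac{e^{|\beta|}}{2\cosh\beta}\right)^{n}
+2b\left(\frac{2}{2\cosh\beta}\right)^{n}.
$$
By \eqref{key} the two fractions are bounded away from $1$ on compact subsets of
$\mathbb R\setminus\{0\}$. Since $n\to\infty$ as $d\to\infty$, this proves (c).
\end{proof}

We can now prove Theorem \ref{main}, which we restate in terms of diagrams.

\begin{thm}\label{main2}
Let $\Br$, $\Br^+$ and $\Br^-$ be Bratteli diagrams, $F$ a potential on $\Br$ and
$U$ a UHF algebra. There is a Bratteli diagram $\Br'$ with a potential $F'$ such that
$\AF(\Br')$ is isomorphic to $U$,
$$
\GS(\alpha^{F'})\simeq S(\AF(\Br^+)),\qquad \CS(\alpha^{F'})\simeq S(\AF(\Br^-)),
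$$
and $\KMS_\beta(\alpha^{F'})\simeq\KMS_\beta(\alpha^F)$ for all $\beta\neq0$.
\end{thm}

\begin{proof}
By Lemma \ref{pad} we may replace $\Br$ and $\Br^\pm$ by diagrams with the same
vertex sets $V_j$. Let $W_j$, $Z_j$ and $T_j=[Z_{j-1},W_j]$ refer to $(\Br,F)$, and
let $N^\pm_j(v,w)$ be the number of arrows from $v\in V_{j-1}$ to $w\in V_j$ in
$\Br^\pm$. Write $U=\bigotimes_{i\geq1}M_{k_i}(\mathbb C)$ with $k_i\geq2$.

We construct $(\Br',F')$ on the vertex sets $V_j$ one level at a time, together
with integers $0=l_0<l_1<l_2<\cdots$. Primes indicate quantities that refer to
$(\Br',F')$. Suppose that the levels before the $j$'th have been constructed. Then
$Z'_{j-1}$ is a known vector of non-zero exponential sums, with $Z_0'=1$. Define a
matrix of exponential sums by
\begin{equation}\label{G}
G(v,w)=Z_{j-1}(v)\,W_j(v,w)\prod_{u\in V_{j-1}\setminus\{v\}}Z'_{j-1}(u).
\end{equation}
It has no zero column. The product $Z'_{j-1}(v)G(v,w)$ equals $Z_{j-1}(v)W_j(v,w)$
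times the positive factor $\prod_{u\in V_{j-1}}Z'_{j-1}(u)$, which depends on neither
$v$ nor $w$. Therefore
$$
[Z'_{j-1},G]=T_j\qquad\text{for all }\beta .
$$
Apply Lemma \ref{level} to $G$, $N_j^+$ and $N_j^-$. By (c),
$$
[Z'_{j-1},W^{(d)}]=[Z'_{j-1},(2\cosh\beta)^{-n}W^{(d)}]\ \longrightarrow\
[Z'_{j-1},G]=T_j
$$
as $d\to\infty$. The convergence is uniform on the compact set
$1/j\leq|\beta|\leq j$, because the denominators $\sum_uZ'_{j-1}(u)G(u,w)$ are
continuous and positive. Choose $l_j>l_{j-1}$ so large that, with
$$
d_j=\prod_{l_{j-1}<i\leq l_j}k_i,\qquad W'_j=W^{(d_j)},\qquad T'_j=[Z'_{j-1},W'_j],
$$
we have
\begin{equation}\label{close}
\|T'_j-T_j\|\leq2^{-j}\qquad\text{for } 1/j\leq|\beta|\leq j .
\end{equation}
Let $W'_j$ define the arrows of level $j$ in $\Br'$ and their potentials. This
completes the construction. By (b) every vertex in $V_{j-1}$ is joined to every
vertex in $V_j$, so $\Br'$ is a Bratteli diagram.

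\smallskip
\emph{The KMS states.} A fixed $\beta\neq0$ is covered by \eqref{close} for all but
finitely many $j$. Lemmas \ref{KMSlemma} and \ref{perturb} give
$$
\KMS_\beta(\alpha^{F'})\simeq\varprojlim T'_j\simeq\varprojlim T_j
\simeq\KMS_\beta(\alpha^F).
$$

\emph{The ground and ceiling states.} By (a), the arrows of least potential in each
level of $\Br'$ form a copy of the same level of $\Br^+$, and those of greatest
potential form a copy of the same level of $\Br^-$. Lemma \ref{GSlemma}, applied to
$F'$ and to $-F'$, gives $\GS(\alpha^{F'})\simeq S(\AF(\Br^+))$ and
$\CS(\alpha^{F'})=\GS(\alpha^{-F'})\simeq S(\AF(\Br^-))$.

\smallskip
\emph{The algebra.} By (b) there are $d_j(v)$ arrows from $v\in V_{j-1}$ to each
$w\in V_j$, where $\sum_vd_j(v)=d_j$. Number them $1,\dots,d_j(v)$. The paths from
$v_0$ to $w$ are then labelled by the pairs $(\mu,i)$ with $\mu\in\mathcal P'_{j-1}$
and $1\leq i\leq d_j(r(\mu))$. This set of labels does not depend on $w$, and by
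induction it has $D_j=d_1\cdots d_j$ elements. Thus
$\AF_j(\Br')=\bigoplus_{w\in V_j}M_{D_j}(\mathbb C)$, and $\iota'_j(E_{\mu,\nu})$ has
the same component $\sum_iE_{(\mu,i),(\nu,i)}$ in every summand. The diagonal copy
$B_j$ of $M_{D_j}(\mathbb C)$ therefore gives unital inclusions
$$
\AF_{j-1}(\Br')\subseteq B_j\subseteq\AF_j(\Br').
$$
So $\AF(\Br')$ is the closure of an increasing union of unital full matrix algebras of
sizes $D_j=k_1k_2\cdots k_{l_j}$. The same is true of $U$, and these sizes determine a
UHF algebra up to isomorphism, \cite{Gl}.
\end{proof}

\begin{thebibliography}{WWW}

\bibitem[Br]{Br} O. Bratteli, {\em Inductive limits of finite dimensional
$C^*$-algebras}, Trans. Amer. Math. Soc. {\bf 171} (1972), 195--234.

\bibitem[BR]{BR} O. Bratteli and D.W. Robinson, {\em Operator Algebras and Quantum
Statistical Mechanics I, II}, Springer, New York, 1979 and 1981.

\bibitem[ET]{ET} G.A. Elliott and K. Thomsen, {\em The bundle of KMS state spaces for
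flows on a unital $C^*$-algebra}, arXiv:2109.06464.

\bibitem[Gl]{Gl} J. Glimm, {\em On a certain class of operator algebras}, Trans. Amer.
Math. Soc. {\bf 95} (1960), 318--340.

\bibitem[LLN]{LLN} M. Laca, N. Larsen and S. Neshveyev, {\em Ground states of groupoid
$C^*$-algebras, phase transitions and arithmetic subalgebras for Hecke algebras},
J. Geom. Phys. {\bf 136} (2019), 268--283.

\bibitem[PS]{PS} R.T. Powers and S. Sakai, {\em Existence of ground states and KMS
states for approximately inner dynamics}, Comm. Math. Phys. {\bf 39} (1975), 273--288.

\bibitem[Th1]{Th1} K. Thomsen, {\em KMS weights on graph $C^*$-algebras II, Factor
types and ground states}, arXiv:1412.6762.

\bibitem[Th2]{Th2} K. Thomsen, {\em Phase transition in the CAR algebra}, Adv. Math.
{\bf 372} (2020), arXiv:1810.01828.

\bibitem[Th3]{Th3} K. Thomsen, {\em Ground states for generalized gauge actions on UHF
algebras}, arXiv:1905.11466.

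\bibitem[Th4]{Th4} K. Thomsen, {\em Equilibria when the temperature goes to zero},
arXiv:2301.08080.

\bibitem[V]{V} A.M. Vershik, {\em Equipped graded graphs, projective limits of
simplices, and their boundaries}, Zap. Nauchn. Sem. POMI {\bf 432} (2015), 83--104.

\end{thebibliography}

\end{document}
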